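\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\Pri}{\mathsf{Pri}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
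\newcommand{\lp}{\looparrowright}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Stone Duality for Relations without Exact Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurz, Moshier and Jung extend a duality from maps to relations when both of its functors preserve exact squares. We prove that this hypothesis is necessary and sufficient as long as relations are two-valued. We then remove it for all finitely generated quasivarieties of bounded lattices with monotone operations, and for a class of compact dualising lattices that includes the unit interval, by letting relations between spaces take values in a quantaloid. In the finitely generated case, we give a finite test for whether two truth values suffice.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

This article asks which Stone-type dualities carry over from maps to relations. As in Kurz, Moshier and Jung \cite{KMJ}, a relation $A\lp B$ is closed under weakening and respects the structure of $A$ and $B$, and a duality for relations has to preserve composition.

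\medskip\noindent
The main theorem of \cite{KMJ}, their Theorem~7.6, starts from a dual equivalence between concretely order-regular categories $\X$ and $\A$. It yields an equivalence $\Rel(\X)^\co\simeq\Rel(\A)$ if both functors preserve exact squares and send surjections to embeddings. These hypotheses are verified there for dualities with the dualising object $\Two$. Our motivation comes from two questions that are left open in the conclusion of \cite{KMJ}.

\paragraph{Natural Dualities.}
The first question is what happens for other dualising objects. Every finite lattice-based algebra gives rise to a natural duality for maps \cite{DW,CD}, so one may hope that these dualities satisfy the hypotheses as well. We will see that they often do not. For example, a quasivariety of bounded lattices with a non-distributive member has no dual category to which the theorem applies.

\paragraph{Other Enrichments.}
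The second question is whether orders can be replaced by other enrichments, such as the metrics of Lawvere \cite{Lawvere}. Answering it also removes the obstacle met in the first question. Each dualising lattice determines its own truth values, and its duality extends to relations that take these values.

\medskip\noindent
After the preliminaries (Section~\ref{sec:prelim}), we find the exact scope of the two-valued theorem (Section~\ref{sec:extending}). We then prove the many-valued theorem (Section~\ref{sec:valued}) and use it to determine when two values suffice (Section~\ref{sec:two}).

\medskip\noindent\textbf{In a nutshell,} the many-valued theorem rests on two observations.

\medskip\noindent
First, the two truth values in Priestley duality for relations are best read as the two lattice \emph{relations} $\Two\lp\Two$. The order stands for `true' and the total relation for `false'. For a general dualising lattice $M$ we therefore take all relations $M\lp M$ as truth values. The dual of $R:A\lp B$ assigns to points $x:A\to M$ and $y:B\to M$ the image of $R$ in $M\times M$, closed under weakening.

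\medskip\noindent
Second, whether $a$ and $c$ are linked through some $b\in B$ by two given relations can be tested at one point of $B$ at a time. This is Lemma~\ref{lem:key}, which takes over the role of exact squares.

\medskip\noindent\textbf{Contributions} are the following.
\begin{itemize}
\item Theorem~\ref{thm:adjunction} extends every dual adjunction between concrete categories laxly to relations. It contains \cite[Thm.~7.11]{KMJ}.
\item Theorem~\ref{thm:equivalence} proves \cite[Thm.~7.6]{KMJ} without factorisation systems and without the hypothesis on surjections, and proves the converse.
\item Theorem~\ref{thm:main}, our main result, is a duality for relations for any finite set of dualising lattices, with no hypothesis on exact squares. Its instances include the Priestley case \cite[Thm.~5.9]{KMJ} and a duality for metric relations (Corollary~\ref{cor:metric}).
\item Theorem~\ref{thm:test} decides, for finite dualising lattices, whether a two-valued duality for relations exists.
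\item Theorem~\ref{thm:rigid} shows that if one exists and the dualising lattices are, for instance, finite chains, then it is Priestley duality applied to diagrams of a fixed finite shape.
\end{itemize}

\paragraph{Related Work.}
On \emph{duality for relations}, the closest work is \cite{KMJ}, from which we take the method of dualising a span into a cospan. Its sequel \cite{KMJ2} reaches compact ordered spaces by splitting idempotents, and Abbadini, Bezhanishvili and Carai \cite{ABC} treat closed relations between compact Hausdorff spaces. Relations are two-valued in all three. Exact squares are studied by Guitart \cite{Guitart}, and an abstract calculus of ordered relations by Aravantinos-Sotiropoulos \cite{AS}.
In \emph{double category theory}, colax/lax adjunctions between spans and cospans are due to Grandis and Par\'e \cite{GP}; see also Niefield \cite{Niefield}. That they should be relevant to functors not preserving exact squares is suggested in \cite{KMJ}.
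In \emph{natural duality theory}, the representation of algebras that we use is, for finite dualising lattices, a form of the near-unanimity duality of Davey and Werner \cite{DW}, which relies on Baker and Pixley \cite{BP}. Related dualities for maps are given by Poiger \cite{Poiger} and by Abbadini and P\v{r}enosil \cite{AP}. Bergman \cite{Bergman} uses the subalgebras of $M\times M$ under composition, converse and intersection to classify algebras with a majority term up to categorical equivalence.
In \emph{enriched duality}, Hofmann and Nora \cite{HN18,HN23} study $[0,1]$-enriched Priestley spaces and dualise continuous distributors to maps, whereas we dualise all closed distributors to relations. Abbadini and Hofmann describe quotients of metric compact Hausdorff spaces by semicontinuous metrics \cite{AH25}, which is close in spirit to Corollary~\ref{cor:metric}, and they show that the separated spaces are dual to an infinitary variety \cite{AH26}.
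From \emph{analysis} we borrow the insertion argument of Tong \cite{Tong} and the covering argument of the lattice Stone--Weierstrass theorem \cite{Kakutani}.

\section{Preliminaries on Relations}\label{sec:prelim}

We fix notation and isolate the part of the setting of \cite{KMJ} that we need. Categories are enriched over the category $\Pos$ of posets. Functors, including contravariant ones, preserve the order on homsets, and $\Cc^\co$ is $\Cc$ with this order reversed. Limits are meant in the enriched sense, so finite limits include commas and inserters. We write $\DL$ for bounded distributive lattices and $\Pri$ for Priestley spaces.

\subsection{Spans, Cospans and Exact Squares}

A \textbf{weakening relation} $R:A\lp B$ between posets is a subset of $A\times B$ such that $a'\le a\mathrel Rb\le b'$ implies $a'\mathrel Rb'$. We write $R;S$ for `first $R$, then $S$'. The identity $\Id_A$ is the order of $A$. A monotone map $f:A\to B$ gives relations
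\[
f_\ast=\{(a,b)\mid fa\le b\},\qquad f^\ast=\{(b,a)\mid b\le fa\}.
\]
They are adjoint, $f_\ast\dashv f^\ast$, that is, $\Id\subseteq f_\ast;f^\ast$ and $f^\ast;f_\ast\subseteq\Id$. A span $A\xleftarrow{p}W\xrightarrow{q}B$ and a cospan $A\xrightarrow{j}C\xleftarrow{k}B$ represent the relations
\[
\spn{p,q}=p^\ast;q_\ast,\qquad [j,k]=j_\ast;k^\ast=\{(a,b)\mid ja\le kb\},
\]
and we have
\begin{equation}\label{eq:square}
\spn{p,q}\subseteq[j,k]\iff jp\le kq .
\end{equation}
The square formed by the span and the cospan is \textbf{exact} if $\spn{p,q}=[j,k]$. Comma squares are exact.

\subsection{Concrete Categories}

\begin{definition}\label{def:concrete}
A \textbf{concrete category} is a category $\Cc$ with finite limits, together with a family of functors $U_i:\Cc\to\Pos$ that preserve finite limits and jointly reflect the order on homsets. For a span in $\Cc$ we let $\spn{p,q}$ be the family of the relations $\spn{U_ip,U_iq}$, and similarly for cospans. A \textbf{$\Cc$-relation} is a family of the form $\spn{p,q}$.
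\end{definition}

Inclusion and composition are defined componentwise. Then \eqref{eq:square} holds in $\Cc$ and comma squares are exact, so every $[j,k]$ is a $\Cc$-relation. Moreover,
\begin{equation}\label{eq:comp}
\spn{p,q};\spn{p',q'}=\spn{pr,q's}\qquad\text{where $(r,s)$ is the comma of $(q,p')$.}
\end{equation}
Hence $\Cc$-relations form a category $\Rel(\Cc)$. A pair of arrows is a \textbf{cell} $(f,g):R\to R'$ if $R\subseteq f_\ast;R';g^\ast$.

\begin{remark}
A concretely order-regular category \cite[Def.~6.1]{KMJ} is a concrete category that has a single functor $U$ and, in addition, a factorisation system lifting the surjections and embeddings of $\Pos$. Its relations are the same as ours, because any span can be closed under weakening by a finite limit and then replaced by its image.
\end{remark}

\section{Extending Adjunctions and Equivalences}\label{sec:extending}

In this section $\X$ and $\A$ are concrete categories and relations are two-valued. A contravariant functor $F$ \textbf{preserves exact squares} if $\spn{p,q}=[j,k]$ implies $\spn{Fj,Fk}=[Fp,Fq]$.

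\subsection{Extending Adjunctions}

Let $F:\X\to\A$ and $G:\A\to\X$ be a dual adjunction. Thus we have natural order-isomorphisms $\A(A,FX)\cong\X(X,GA)$, written $a\mapsto a^\sharp$. Following \cite{KMJ}, we put
\[
\overline F\spn{p,q}=[Fp,Fq],\qquad \overline G\spn{u,v}=[Gu,Gv].
\]

\begin{theorem}\label{thm:adjunction}
For every dual adjunction, $\overline F$ and $\overline G$ are well defined and reverse inclusions. Moreover, the following hold, and symmetrically for $G$.
\begin{enumerate}
\item $(a,b):S\to\overline FR$ is a cell if and only if $(a^\sharp,b^\sharp):R\to\overline GS$ is a cell.
\item If $(f,g):R\to R'$ is a cell, then so is $(Ff,Fg):\overline FR'\to\overline FR$.
\item $\overline F(f_\ast)=(Ff)^\ast$, $\overline F(f^\ast)=(Ff)_\ast$ and $\overline FR;\overline FR'\subseteq\overline F(R;R')$.
\item $\overline F$ preserves composition if and only if $F$ preserves exact squares.
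\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:square} and naturality,
\begin{align*}
(a,b):\spn{u,v}\to[Fp,Fq]\text{ is a cell}
&\iff Fp\circ a\circ u\le Fq\circ b\circ v\\
&\iff Gu\circ a^\sharp\circ p\le Gv\circ b^\sharp\circ q\\
&\iff (a^\sharp,b^\sharp):\spn{p,q}\to[Gu,Gv]\text{ is a cell}.
\end{align*}
Suppose $\spn{p',q'}\subseteq\spn{p,q}$. Let $a,b$ be identities and let $(u,v)$ be the comma of $(Fp,Fq)$. Then the first statement holds, and hence so does the last. The last remains true with $(p',q')$ in place of $(p,q)$. Reading backwards gives $[Fp,Fq]=\spn{u,v}\subseteq[Fp',Fq']$. So $\overline F$ is well defined and reverses inclusions, as does $\overline G$ by symmetry. The displayed equivalences now prove 1.

For 2, let $R=\spn{p,q}$. Then $\spn{fp,gq}\subseteq R'$, so
$\overline FR'\subseteq[Fp\circ Ff,Fq\circ Fg]=(Ff)_\ast;\overline FR;(Fg)^\ast$.

The equations in 3 follow from $f_\ast=\spn{\id,f}$ and $f^\ast=\spn{f,\id}$. For $R=\spn{p,q}$, $R'=\spn{p',q'}$ and $(r,s)$ as in \eqref{eq:comp}, we have
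\begin{equation}\label{eq:lax}
\overline FR;\overline FR'=(Fp)_\ast;\spn{Fq,Fp'};(Fq')^\ast,\qquad
\overline F(R;R')=(Fp)_\ast;[Fr,Fs];(Fq')^\ast .
\end{equation}
Since $qr\le p's$, we get $\spn{Fq,Fp'}\subseteq[Fr,Fs]$ from \eqref{eq:square}. This proves 3.

If $F$ preserves exact squares, the last inclusion is an equality, so $\overline F$ preserves composition. Conversely, if $\overline F$ preserves composition, then $\overline F[j,k]=(Fj)^\ast;(Fk)_\ast=\spn{Fj,Fk}$. Applying $\overline F$ to an equation $\spn{p,q}=[j,k]$ then shows that $F$ preserves exact squares.
\end{proof}

\begin{remark}
Cells are determined by their boundaries, so items 1--3 describe a colax/lax adjunction of double categories in the sense of \cite{GP}. If $F$ and $G$ preserve exact squares, item 4 makes it the adjunction of framed bicategories of \cite[Thm.~7.11]{KMJ}.
\end{remark}

\subsection{Extending Equivalences}

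We say that a dual equivalence $(F,G)$ \textbf{extends to relations} if there is an equivalence $H:\Rel(\X)^\co\to\Rel(\A)$ with $HX=FX$ and $H(f_\ast)=(Ff)^\ast$. For concretely order-regular categories, the equivalence of conditions 2 and 3 below is essentially \cite[Rem.~7.8]{KMJ}.

\begin{theorem}\label{thm:equivalence}
For a dual equivalence $(F,G)$ between concrete categories, the following are equivalent.
\begin{enumerate}
\item It extends to relations.
\item $F$ and $G$ preserve exact squares.
\item Both in $\X$ and in $\A$, every relation is represented by a cospan.
\end{enumerate}
In this case the extension is unique and equal to $\overline F$.
\end{theorem}

\begin{proof}
We may assume that $(F,G)$ is an adjoint equivalence, so that Theorem~\ref{thm:adjunction} applies.

$1\Rightarrow2$. As $H$ reverses inclusions, it turns $f_\ast\dashv f^\ast$ into $H(f^\ast)\dashv(Ff)^\ast$. Adjoints are unique, so $H(f^\ast)=(Ff)_\ast$. Therefore $H\spn{p,q}=[Fp,Fq]$, which proves uniqueness, and $H[j,k]=\spn{Fj,Fk}$. Since $H$ is injective on homsets, a square is exact if and only if its image under $F$ is. Every square in $\A$ is isomorphic to its image under $FG$, so $G$ preserves exact squares too.

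$2\Rightarrow3$. Given a span $(p,q)$ in $\X$, apply $G$ to the comma square of $(Fp,Fq)$. The result is an exact square whose span is isomorphic to $(p,q)$. The argument for $\A$ is symmetric.

$3\Rightarrow1$. Both categories have cocommas, as duals of commas. Let $(j,k)$ be the cocomma of $(p,q)$, and let $\spn{p,q}=[j',k']$. By \eqref{eq:square}, $(j',k')$ factors through $(j,k)$, whence $\spn{p,q}\subseteq[j,k]\subseteq[j',k']$. So cocomma squares are exact in both categories.

For $R=\spn{p,q}$ in $\X$, the span $(Fj,Fk)$ is the comma of $(Fp,Fq)$. Hence $\overline G\,\overline FR=[GFj,GFk]$, which is $R=[j,k]$ transported along the unit isomorphisms. Together with the symmetric statement, this makes $\overline F$ an order-anti-isomorphism on each homset. In \eqref{eq:lax}, the cospan $(Fr,Fs)$ is the cocomma of $(Fq,Fp')$, so $\overline F$ preserves composition. It preserves identities by Theorem~\ref{thm:adjunction}(3), and it is essentially surjective because $F$ is.
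\end{proof}

\section{Dual Relations in Enriched Priestley Spaces}\label{sec:valued}

By Theorem~\ref{thm:equivalence}, a duality that does not preserve exact squares can only be extended if we change the notion of relation. We will keep it for algebras and change it for spaces.

\subsection{Dualising Lattices}

Fix a finitary signature containing $\wedge,\vee,0,1$. For each real $\eps>0$, fix two unary terms, written $m+\eps$ and $m-\eps$.

\begin{definition}\label{def:dualising}
An algebra $M$ is a \textbf{dualising lattice} if it is a bounded lattice under $\wedge,\vee,0,1$, all its operations are monotone, and there is a function $e:M\times M\to[0,1]$ such that
\begin{itemize}
\item[(D1)] $e(m,n)=0\iff m\le n$, and $e(l,n)\le e(l,m)+e(m,n)$;
\item[(D2)] $e(m,n)\le\eps\iff m\le n+\eps\iff m-\eps\le n$;
\item[(D3)] $M$ is compact, and its operations are continuous, for the metric $\max(e(m,n),e(n,m))$.
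\end{itemize}
\end{definition}

\begin{example}\label{ex:dualising}
\begin{enumerate}
\item Every finite bounded lattice with arbitrary further monotone operations is a dualising lattice. Let $e(m,n)$ be $0$ if $m\le n$ and $1$ otherwise. Take $m+\eps=m-\eps=m$ for $\eps<1$, and $m+\eps=1$, $m-\eps=0$ for $\eps\ge1$. No operations have to be added.
\item The interval $[0,1]$, with truncated addition and subtraction of constants and $e(m,n)=\max(m-n,0)$, is a dualising lattice. It remains one if continuous monotone operations are added.
\end{enumerate}
\end{example}

For the rest of the section, $\M$ is a finite set of dualising lattices. On a product of members of $\M$ we define $e$ as the supremum over the coordinates. Then (D1) and (D2) still hold and the metric is complete. From (D2) we obtain
\begin{equation}\label{eq:max}
e(a\vee a',b)=\max(e(a,b),e(a',b)),\qquad e(a,b\wedge b')=\max(e(a,b),e(a,b')).
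\end{equation}

Let $\A$ be the category of algebras isomorphic to metrically closed subalgebras of such products, with all homomorphisms, ordered pointwise. By (D2), the operations determine $e$, and homomorphisms do not increase it. The category $\A$ is concrete via the underlying poset. If the members of $\M$ are finite, the metric is discrete and $\A$ is the quasivariety $\ISP(\M)$.

The proof of the next lemma follows Tong \cite{Tong}.

\begin{lemma}\label{lem:tong}
Let $\Phi$ be a closed filter and $I$ a closed ideal of $B\in\A$. If $e(b,b')$ takes arbitrarily small values for $b\in\Phi$ and $b'\in I$, then $\Phi\cap I\neq\emptyset$.
\end{lemma}

\begin{proof}
Choose $b_n\in\Phi$ and $b_n'\in I$ with $e(b_n,b_n')\le2^{-n}$. By taking meets we may assume that the $b_n$ decrease. Put $c_n=\bigvee_{k\le n}(b_k\wedge b_k')\in I$. By \eqref{eq:max},
\[
e(b_n,c_n)\le e(b_n,b_n\wedge b_n')\le2^{-n}.
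\]
Since $c_n\le c_{n+1}\le c_n\vee b_n$, the distance between $c_n$ and $c_{n+1}$ is at most $2^{-n}$. So the $c_n$ converge to some $c\in I$, and $c_n\le c$. The element $c\vee b_n\in\Phi$ has distance $e(b_n,c)\le2^{-n}$ from $c$. Hence $c\in\Phi$.
\end{proof}

\begin{proposition}\label{prop:closed}
The $\A$-relations $A\lp B$ are exactly the weakening relations that are closed subalgebras of $A\times B$.
\end{proposition}

\begin{proof}
Such a subalgebra lies in $\A$ and is represented by its projections. Conversely, $p^\ast$ and $q_\ast$ are such subalgebras for all homomorphisms $p,q$. So it suffices to show that the composite of two such subalgebras $R:A\lp B$ and $S:B\lp C$ is again one. Only closedness needs an argument.

Let $(a,c)$ lie in the closure of $R;S$. Consider the closed filter $\Phi=\{b\mid a\mathrel Rb\}$ and the closed ideal $I=\{b\mid b\mathrel Sc\}$. Given $\eps$, choose $a'\mathrel Rb\mathrel Sc'$ with $a'$ within $\eps$ of $a$ and $c'$ within $\eps$ of $c$. Then
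\[
a\le (a'+\eps)\mathrel R(b+\eps),\qquad (b-\eps)\mathrel S(c'-\eps)\le c,\qquad e(b+\eps,b-\eps)\le2\eps .
\]
By Lemma~\ref{lem:tong}, $\Phi$ meets $I$, that is, $(a,c)\in R;S$.
\end{proof}

\subsection{Composing Relations Pointwise}

A \textbf{typed space} is a compact Hausdorff space $X$ with a locally constant map $x\mapsto M_x$ into $\M$. We write $C(X)\in\A$ for the algebra of continuous functions $a$ with $a(x)\in M_x$. An algebra is \textbf{represented on $X$} if it is a closed subalgebra of $C(X)$. We then regard $x\in X$ also as the homomorphism $a\mapsto a(x)$.

Every $A\in\A$ is represented on its \textbf{spectrum} $\Sigma A=\coprod_{M\in\M}\A(A,M)$. Indeed, $\A(A,M)$ is closed in the compact space $M^A$, and evaluation $A\to C(\Sigma A)$ is an isometry from a complete space.

\begin{lemma}\label{lem:key}
Let $R:A\lp B$ and $S:B\lp C$ be $\A$-relations, and let $B$ be represented on $Y$. Then
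\[
R;S=\bigcap_{y\in Y}\ R;y_\ast;y^\ast;S .
\]
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ holds because $\Id\subseteq y_\ast;y^\ast$. Let $(a,c)$ belong to the right-hand side, and let $\eps>0$. For each $y$ there are $b_y,b_y'\in B$ with
\[
a\mathrel Rb_y,\qquad b_y(y)\le b_y'(y),\qquad b_y'\mathrel Sc .
\]
The open sets $\{y'\mid e(b_y(y'),b_y'(y'))<\eps\}$ cover $Y$. Choose a finite subcover. Let $b$ be the meet of the corresponding $b_y$, and $b'$ the join of the corresponding $b_y'$. Then $a\mathrel Rb$, $b'\mathrel Sc$ and $e(b,b')\le\eps$. By Lemma~\ref{lem:tong}, the sets $\{b\mid a\mathrel Rb\}$ and $\{b\mid b\mathrel Sc\}$ intersect.
\end{proof}

For $R:A\lp B$ with $A$ and $B$ represented on $X$ and $Y$, we define $\A$-relations $M_x\lp M_y$ by
\begin{equation}\label{eq:hat}
\widehat R(x,y)=x^\ast;R;y_\ast=\{(m,n)\mid m\le a(x)\text{ and }b(y)\le n\text{ for some }(a,b)\in R\}.
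\end{equation}

\begin{corollary}\label{cor:points}
Let $A,B,C$ be represented on $X,Y,Z$, and let $R:A\lp B$ and $S:B\lp C$.
\begin{enumerate}
\item $\widehat{R;S}(x,z)=\bigcap_y\widehat R(x,y);\widehat S(y,z)$.
\item $a\mathrel Rb$ if and only if $(a(x),b(y))\in\widehat R(x,y)$ for all $x,y$.
\item A function $a\in C(X)$ lies in $A$ if and only if $(a(x),a(x'))\in\widehat{\Id_A}(x,x')$ for all $x,x'$.
\end{enumerate}
\end{corollary}

\begin{proof}
For 1, apply Lemma~\ref{lem:key} to $x^\ast;R$ and $S;z_\ast$. For 2, apply it twice to $\Id_A;R;\Id_B$, which gives $R=\bigcap_{x,y}x_\ast;\widehat R(x,y);y^\ast$. For 3, let $i:A\to C(X)$ be the inclusion and $T=i^\ast;i_\ast$. Then $\widehat T=\widehat{\Id_A}$. By 2, the stated condition means $a\mathrel Ta$, that is, $a\le u\le a$ for some $u\in A$.
\end{proof}

\subsection{Duality of Relations}

Let $\Q$ be the full subcategory of $\Rel(\A)^\co$ on the objects in $\M$. Its arrows are our truth values, so smaller relations are `more true' and joins are intersections. By compactness, for $\varphi\in\Q(M,N)$ each $m$ is related to a least $n$, and for each $n$ there is a greatest $m$ related to it. It follows that composition preserves intersections in each argument. Thus $\Q$ is a quantaloid, and a quantale if $\M$ has one member. Apart from the topology, the following are the usual notions of category and distributor enriched in $\Q$, see \cite{Stubbe}.

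\begin{definition}
A \textbf{$\Q$-relation} $r:X\lp Y$ between typed spaces is a family of truth values $r(x,y)\in\Q(M_x,M_y)$. We order $\Q$-relations pointwise in $\Q$ and compose them by
\[
(r;s)(x,z)=\bigcap_y\ r(x,y);s(y,z).
\]
We call $r$ \textbf{closed} if, whenever $(m,n)\in r(x,y)$ and $\eps>0$, we have $(m,n+\eps)\in r(x',y')$ for all $(x',y')$ in some neighbourhood of $(x,y)$.
\end{definition}

\begin{definition}\label{def:qpri}
A \textbf{$\Q$-space} is a typed space $X$ with a closed $\Q$-relation $d:X\lp X$ such that $d(x,x)\subseteq\Id$ and $d(x,x'')\subseteq d(x,x');d(x',x'')$. Its algebra is
\[
OX=\{a\in C(X)\mid (a(x),a(x'))\in d(x,x')\text{ for all }x,x'\}\in\A .
\]
It is a \textbf{$\Q$-Priestley space} if it satisfies the separation axiom: for each $(m,n)\in d(x,x')$ there is $a\in OX$ with $m\le a(x)$ and $a(x')\le n$. A $\Q$-relation $r:X\lp Y$ between $\Q$-spaces is \textbf{weakening} if
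\[
r(x,y)\subseteq d(x,x');r(x',y');d(y',y)\qquad\text{for all }x,x',y',y.
\]
\end{definition}

A \textbf{map} of $\Q$-spaces is a continuous, type-preserving $f:X\to Y$ with $d(fx,fx')\subseteq d(x,x')$. It induces the homomorphism $Of=(-)\circ f:OY\to OX$ and the $\Q$-relation $f_\ast(x,y)=d(fx,y)$. We equip $\Sigma A$ with $d=\widehat{\Id_A}$.

\begin{theorem}\label{thm:main}
Let $\M$ be any finite set of dualising lattices. Then $\Q$-Priestley spaces and closed weakening $\Q$-relations form a category $\Rel(\Pri_\Q)$, with identities $d$. The assignments $X\mapsto OX$ and
\begin{equation}\label{eq:dual}
\overline Or=\{(a,b)\in OX\times OY\mid (a(x),b(y))\in r(x,y)\text{ for all }x,y\}
\end{equation}
define an equivalence
\[
\overline O:\Rel(\Pri_\Q)^\co\to\Rel(\A).
\]
Its inverse is given by $A\mapsto\Sigma A$ and $R\mapsto\widehat R$. It extends a duality of maps: $O$ restricts to a dual equivalence between the spectra, with their maps, and $\A$, and $\overline O(f_\ast)=(Of)^\ast$.
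\end{theorem}

\begin{proof}
Let $X,Y$ be $\Q$-Priestley spaces, $R:OX\lp OY$ an $\A$-relation, and $r:X\lp Y$ a closed weakening $\Q$-relation. By Proposition~\ref{prop:closed}, $\overline Or$ is an $\A$-relation.

\medskip\noindent\emph{$\widehat R$ is closed and weakening.}
Let $(a,b)\in R$ witness $(m,n)\in\widehat R(x,y)$, as in \eqref{eq:hat}, and put $\eta=\eps/2$. For $(x',y')$ near $(x,y)$ we have $a(x)\le a(x')+\eta$ and $b(y')\le b(y)+\eta$. Hence $(a+\eta,b+\eta)\in R$ witnesses $(m,n+\eps)\in\widehat R(x',y')$. For arbitrary $x',y'$, the pairs $(m,a(x'))$, $(a(x'),b(y'))$ and $(b(y'),n)$ lie in $d(x,x')$, $\widehat R(x',y')$ and $d(y',y)$, respectively.

\medskip\noindent\emph{The two constructions are inverse.}
Corollary~\ref{cor:points}(2) says $\overline O\widehat R=R$. Now put $T=\overline Or$. Clearly $\widehat T(x,y)\subseteq r(x,y)$. For the converse, let $(m,n)\in r(x_0,y_0)$ and $\eps>0$.

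Consider any $(x,y)$. Since $r$ is weakening, there are $m',n'$ with
\[
(m,m')\in d(x_0,x),\qquad (m',n')\in r(x,y),\qquad (n',n)\in d(y,y_0).
\]
The separation axiom provides $a\in OX$ and $b\in OY$ with
\[
m\le a(x_0),\qquad a(x)\le m',\qquad n'\le b(y),\qquad b(y_0)\le n .
\]
Thus $(a(x),b(y))\in r(x,y)$. As $r$ is closed and $a,b$ are continuous, all $(x',y')$ in some neighbourhood of $(x,y)$ satisfy
\[
a(x')\le a(x)+\eps,\qquad (a(x),b(y)+\eps)\in r(x',y'),\qquad b(y)\le b(y')+\eps .
\]
Apply the term $(-)+\eps$ to the middle pair and weaken. This gives $(a(x'),b(y')+3\eps)\in r(x',y')$ throughout the neighbourhood.

Finitely many of these neighbourhoods cover $X\times Y$. Let $a_0$ be the meet of the corresponding functions $a$, and $b_0$ the join of the corresponding functions $b$. Then $(a_0,b_0+3\eps)\in T$, $m\le a_0(x_0)$ and $b_0(y_0)\le n$. So $(m,n+3\eps)\in\widehat T(x_0,y_0)$. This set is closed by Proposition~\ref{prop:closed}, and letting $\eps\to0$ gives $(m,n)\in\widehat T(x_0,y_0)$.

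\medskip\noindent\emph{Functoriality.}
The bijection $R\mapsto\widehat R$ preserves and reflects inclusions, so it reverses the order. It preserves composition by Corollary~\ref{cor:points}(1), and $\widehat{\Id_{OX}}=d$ by the separation axiom. Consequently $\Rel(\Pri_\Q)$ is a category, and $\overline O$ is a functor that is an order-isomorphism on the homsets of $\Rel(\Pri_\Q)^\co$.

\medskip\noindent\emph{Essential surjectivity.}
On $\Sigma A$, the $\Q$-relation $d(x,x')=x^\ast;x'_\ast$ is closed by the argument of the first step. The other two axioms of a $\Q$-space follow from $x_\ast\dashv x^\ast$. Corollary~\ref{cor:points}(3) shows that evaluation is an isomorphism $A\cong O\Sigma A$. The separation axiom then holds by \eqref{eq:hat}.

\medskip\noindent\emph{Maps.}
A homomorphism $h:A\to B$ induces the map $\Sigma h=(-)\circ h$, because $h^\ast;h_\ast\subseteq\Id$. Identifying algebras with their images under evaluation, we have $O\Sigma h=h$, and $\Sigma Of=f$ for every map $f:\Sigma B\to\Sigma A$. Finally, for a map $f:X\to Y$ of $\Q$-Priestley spaces,
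\[
\widehat{(Of)^\ast}(x,y)=x^\ast;(Of)^\ast;y_\ast=(fx)^\ast;y_\ast=d(fx,y),
\]
so $f_\ast$ is closed and weakening, and $\overline O(f_\ast)=(Of)^\ast$.
\end{proof}

\subsection{Examples}

\paragraph{Priestley Duality.}
Let $\M=\{\Two\}$, so that $\A=\DL$. The truth values are $\Id$ and the total relation, and we identify $r$ with $\{(x,y)\mid r(x,y)=\Id\}$. Then `closed', `weakening', composition and separation have their usual meaning, and the spectra are the Priestley spaces. Formula \eqref{eq:dual} becomes $r[a]\subseteq b$, and we recover \cite[Thm.~5.9]{KMJ}.

\paragraph{Lawvere Metric Spaces.}
Let $M=[0,1]$ have the lattice operations, the bounds, and truncated addition and subtraction of constants. Then $\A$ consists of the uniformly closed sets of $[0,1]$-valued functions that are stable under these operations.

\begin{corollary}\label{cor:metric}
$\Rel(\A)$ is equivalent to the following category. Objects are compact Hausdorff spaces with a lower semicontinuous $d:X\times X\to[0,1]$ that vanishes on the diagonal and satisfies the triangle inequality. Arrows are the lower semicontinuous $r:X\times Y\to[0,1]$ with
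\[
r(x,y)\le d(x,x')+r(x',y')+d(y',y).
\]
They are ordered numerically and composed by $(r;s)(x,z)=\min(1,\inf_y(r(x,y)+s(y,z)))$. The dual of $r$ relates $a$ to $b$ if and only if $a(x)\le b(y)+r(x,y)$ for all $x,y$.
\end{corollary}

\begin{proof}
Each $\varphi_u=\{(m,n)\mid m-n\le u\}$, for $u\in[0,1]$, is a truth value. Conversely, let $\varphi$ be a truth value and let $(m,n)\in\varphi$ maximise $u=m-n$. Then $u\ge0$, as $(0,0)\in\varphi$. Subtracting $n$ gives $(u,0)\in\varphi$. Adding constants and weakening gives $\varphi=\varphi_u$. Composition of truth values is truncated addition and intersection is infimum. A $\Q$-relation is closed exactly when it is lower semicontinuous.

It remains to see that every $\Q$-space satisfies the separation axiom. We use the extension theorem of Matou\v{s}kov\'a \cite{Mat} in the form proved by Abbadini and Hofmann \cite[Sec.~3]{AH26}. It states that, for $(X,d)$ as above, a continuous $[0,1]$-valued function $a$ on a closed subset with $a(x)-a(x')\le d(x,x')$ extends to such a function on $X$. Let $m-n\le d(x,x')$. If $m\le n$, take $a$ constant with value $m$. Otherwise $x\ne x'$, and we extend $x\mapsto m$, $x'\mapsto n$. Now apply Theorem~\ref{thm:main}.
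\end{proof}

The only endomorphism of $M$ is the identity, and $[j,k]=\bigcap_{z\in\Sigma C}[zj,zk]$ for any cospan with apex $C$. So $\varphi_u$ is not represented by a cospan if $0<u<1$. By Theorem~\ref{thm:equivalence}, no dual equivalence of this $\A$ extends to two-valued relations.

\paragraph{Finite Quantales.}
For a function $\chi$ on a lattice, put $\rho_\chi=\{(m,n)\mid\chi m\le n\}$.

\begin{proposition}\label{prop:quantale}
Let $M$ be a finite lattice. Let $V$ be a set of maps $M\to M$ preserving all joins, which contains the identity and is closed under composition and all pointwise joins. Equip $M$ with all finitary operations that preserve every $\rho_\chi$ with $\chi\in V$. Then $M$ is a dualising lattice and $\Q(M,M)=\{\rho_\chi\mid\chi\in V\}$.
\end{proposition}

\begin{proof}
The operations include $\wedge,\vee,0,1$, and they are monotone since $\id\in V$. Each $\rho_\chi$ with $\chi\in V$ is a truth value by construction. Any truth value is of the form $\rho_\psi$, where $\psi m$ is the least element to which $m$ is related. Fix $m_0\in M$ and define $f:M^M\to M$ by
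\[
f(w)=\bigvee\{\chi m_0\mid\chi\in V,\ \chi\le w\}.
\]
If $\chi'\in V$ and $\chi'\circ w\le w'$, then $\chi\le w$ implies $\chi'\circ\chi\le w'$, whence $\chi'f(w)\le f(w')$. So $f$ is an operation of $M$ and preserves $\rho_\psi$. This gives $\psi m_0=\psi f(\id)\le f(\psi)$. As $m_0$ was arbitrary, $\psi=\bigvee\{\chi\in V\mid\chi\le\psi\}\in V$.
\end{proof}

Letting a finite unital quantale act on itself by right multiplication, we see that each one occurs as $\Q$ in Theorem~\ref{thm:main}.

\section{When Two Truth Values Suffice}\label{sec:two}

From now on, $\M$ is a finite set of finite bounded lattices with monotone operations, and $\A=\ISP(\M)$. We say that $\A$ has a \textbf{two-valued dual} if some dual equivalence between $\A$ and some concrete category extends to relations. This is the case whenever \cite[Thm.~7.6]{KMJ} applies to $\A$ with its underlying-poset functor.

\subsection{A Finite Test}

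We begin with a choice of generators that is standard in universal algebra, compare \cite{Taylor}. Call $D\in\A$ \textbf{irreducible} if it has two distinct elements that are identified by every non-injective arrow of $\A$ out of $D$. Irreducible algebras embed into members of $\M$. Let $\D$ contain one copy of each irreducible algebra that does not embed properly into another one. We also view this finite set as a full subcategory of $\A$.

\begin{lemma}\label{lem:retract}
We have $\A=\ISP(\D)$, and every injective homomorphism $i:D\to B$ in $\A$ with $D\in\D$ has a retraction.
\end{lemma}

\begin{proof}
Let $a\neq b$ in $A$. Among the surjections from $A$ onto finite members of $\A$ that separate $a$ and $b$, take one with a smallest codomain. This codomain is irreducible, so it embeds into a member of $\D$. This proves the first claim. For the second, let $c,c'$ witness that $D$ is irreducible. Choose $x:B\to D'\in\D$ separating $ic$ and $ic'$. Then $xi$ is injective, and hence an isomorphism by the choice of $\D$.
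\end{proof}

We may therefore assume $\M=\D$.

\begin{theorem}\label{thm:test}
$\A$ has a two-valued dual if and only if the following hold for all $D,D'\in\D$.
\begin{itemize}
\item[(T1)] Every relation $D\lp D'$ is an intersection of relations $[f,g]$, where $(f,g)$ is a cospan with apex in $\D$.
\item[(T2)] If $N$ is a product of at most $|D|^2$ members of $\D$, and $\varphi:D\lp N$ and $\psi:N\lp D$ satisfy $\varphi;\psi\subseteq\Id_D$, then $\varphi\subseteq h^\ast$ and $\psi\subseteq h_\ast$ for some homomorphism $h:N\to D$.
\end{itemize}
In particular, for a finite signature it is decidable from $\M$ whether $\A$ has a two-valued dual.
\end{theorem}

\begin{proof}
\emph{(T1) holds if and only if every $\A$-relation is represented by a cospan.}
For `if', use $[j,k]=\bigcap_z[zj,zk]$, where $z$ ranges over the spectrum of the apex. For `only if', Corollary~\ref{cor:points}(2) and (T1) express any $R$ as an intersection of relations $[fx,gy]$. Such an intersection is represented by the induced cospan into the product of the apexes.

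\medskip\noindent\emph{(T2) implies the same statement for all $N\in\A$.}
Let $\varphi;\psi\subseteq\Id_D$. By Lemma~\ref{lem:key}, for each pair $a\not\le b$ in $D$ there is $z_{ab}\in\Sigma N$ with $(a,b)\notin\varphi;[z_{ab},z_{ab}];\psi$. Together the $z_{ab}$ form a homomorphism $z$ into a product of at most $|D|^2$ members of $\D$, and $(\varphi;z_\ast);(z^\ast;\psi)\subseteq\Id_D$. Now (T2) gives $h$ with $\varphi;z_\ast\subseteq h^\ast$ and $z^\ast;\psi\subseteq h_\ast$. Since $\Id\subseteq z_\ast;z^\ast$, we get $\varphi\subseteq(hz)^\ast$ and $\psi\subseteq(hz)_\ast$.

Write $\varphi=\spn{x,j}$ and $\psi=\spn{k,y}$. Then $\varphi;\psi\subseteq\Id$ means $[j,k]\subseteq[x,y]$. By \eqref{eq:square}, (T2) is thus equivalent to the following condition.
\begin{itemize}
\item[(S)] If cospans $(j,k)$ with apex $N\in\A$ and $(x,y)$ with apex $D\in\D$ satisfy $[j,k]\subseteq[x,y]$, then $x\le hj$ and $hk\le y$ for some $h:N\to D$.
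\end{itemize}

\noindent\emph{Sufficiency.}
The quasivariety $\A$ is cocomplete in the enriched sense, since its algebras can be presented by generators and inequations. Hence $\X=\A^\op$, with the functors $\A(-,D)$ for $D\in\D$, is a concrete category. A span in $\X$ is a cospan $(j,k)$ in $\A$. Let $(p,q)$ be its comma. The $D$-component of the $\X$-relation represented by $(j,k)$ is
\[
\{(x,y)\mid\exists h.\ x\le hj,\ hk\le y\}
=\{(x,y)\mid[j,k]\subseteq[x,y]\}
=\{(x,y)\mid xp\le yq\},
\]
by (S) and \eqref{eq:square}. So this relation is represented by $(p,q)$, which is a cospan in $\X$. Together with (T1), this gives condition 3 of Theorem~\ref{thm:equivalence}.

\medskip\noindent\emph{Necessity.}
Let $(F,G)$ be a dual equivalence with any concrete category $\X$, and suppose that it extends to relations. Theorem~\ref{thm:equivalence} gives (T1). To prove (S), let $[j,k]\subseteq[x,y]$. Applying $\overline G$, which preserves composition, gives $\spn{Gx,Gy}\subseteq\spn{Gj,Gk}$.

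Let $t:W\to GD$ and $w:W\to GN$ be universal subject to $Gx\circ t\le Gj\circ w$ and $Gk\circ w\le Gy\circ t$. This is a finite limit, so each $U_i$ preserves it, and the inclusion above says that each $U_it$ is surjective. Thus $t$ is epi. Its transpose $m:D\to FW$ is mono, hence injective, as $\A$ has free algebras. With the transpose $z:N\to FW$ of $w$, we have $mx\le zj$ and $zk\le my$. Composing $z$ with a retraction of $m$ from Lemma~\ref{lem:retract} gives $h$.

\medskip\noindent\emph{Decidability.}
In the definition of irreducibility it suffices to consider arrows into members of the original set $\M$, so $\D$ is computable. Conditions (T1) and (T2) quantify over finite sets that can be listed.
\end{proof}

\subsection{Diagrams of Priestley Spaces}

For a finite category $\D$, let $[\D,\Pri]$ be the category of functors and natural transformations. It is dual to $[\D^\op,\DL]$, and both categories are concrete by evaluation. Cocommas are computed pointwise, and they are exact in $\Pri$ and $\DL$ by \cite[Cor.~5.6]{KMJ}. So this duality extends to relations. Under an assumption that holds whenever the generators are chains, there are no other examples.

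\begin{theorem}\label{thm:rigid}
Suppose that no subalgebra of a member of $\D$ is a product of two non-trivial algebras. If $\A$ has a two-valued dual, then
\[
K:\A^\op\to[\D,\Pri],\qquad KA=\A(A,-),
\]
is an equivalence. In particular, $\A\simeq[\D^\op,\DL]$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:test} we have (T1) and (S), and the duality between $\A$ and the concrete category $\X=\A^\op$ from its proof extends to relations.

\medskip\noindent\emph{$K$ is fully faithful.}
It reflects the order by Lemma~\ref{lem:retract}. By (T1) and \eqref{eq:square}, every spectrum satisfies
\[
d(x,x')=\spn{x,x'}=\bigcap\{[f,g]\mid fx\le gx'\},
\]
where $(f,g)$ ranges over cospans in $\D$. A natural transformation $\alpha:KB\to KA$ preserves the inequations $fx\le gx'$, so $d(\alpha x,\alpha x')\subseteq d(x,x')$. It is therefore a map $\Sigma B\to\Sigma A$, and it comes from a homomorphism by Theorem~\ref{thm:main}.

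\medskip\noindent\emph{$K$ turns finite products into disjoint unions.}
Congruences on a product of two lattices are products of congruences \cite{FH}. By our assumption, a homomorphism $A_1\times A_2\to D$ therefore factors through exactly one projection. Homomorphisms that factor through different projections are incomparable, as their values at $(1,0)$ and $(0,1)$ show. Also, the one-element algebra has no homomorphism to $D$.

Consequently, if $P\in[\D,\Pri]$ has finite values, the Yoneda lemma provides a finite product $Z$ of members of $\D$ and a pointwise surjection $\pi:KZ\to P$.

\medskip\noindent\emph{Every such $P$ is isomorphic to some $KA$.}
The order kernel $\theta=\{(x,x')\mid\pi x\le\pi x'\}$ is again a functor with finite values. Covering it by some $KZ'$ and using fullness, we obtain $j,k:Z\to Z'$ with $\theta=\spn{Kj,Kk}$. So $\theta$ is an $\X$-relation, and it is idempotent and contains the identity. Its dual $J=[j,k]$ is thus idempotent and contained in $\Id_Z$.

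Let $i:A\to Z$ be the inclusion of the subalgebra $\{c\mid c\mathrel Jc\}$. If $a\mathrel Jb$, there are arbitrarily long chains $a\mathrel Jc_1\mathrel J\cdots\mathrel Jc_n\mathrel Jb$. Since $Z$ is finite, some element $c$ repeats in such a chain, and then $c\in A$ and $a\le c\le b$. Conversely, $a\le c\le b$ with $c\in A$ implies $a\mathrel Jb$. Hence $J=\spn{i,i}$, and dualising back gives $\theta=[Ki,Ki]$.

Condition (S), applied to $[i,i]\subseteq[x,x]$, shows that $Ki:KZ\to KA$ is pointwise surjective. So $KA$ and $P$ are quotients of $KZ$ with the same order kernel, and they are isomorphic.

\medskip\noindent\emph{The general case.}
Since $\D$ is finite and $\DL$ is locally finite, every functor $\D^\op\to\DL$ is the directed union of its subfunctors with finite values. By Priestley duality, every object of $[\D,\Pri]$ is then a limit of functors with finite values. As $\A$ is cocomplete and the fully faithful functor $K$ turns colimits into limits, $K$ is essentially surjective.
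\end{proof}

\subsection{Examples}

The first example also answers negatively, for a variety of ordered algebras, the question in \cite{KMJ} whether cocommas are exact in all order-regular categories.

\begin{example}[Bounded lattices]
Consider a quasivariety of bounded lattices with a non-distributive member $A$. A copy of $M_3$ or $N_5$ in $A$ provides elements with $a\le b\vee c$, $a\wedge b\le c$ and $a\not\le c$. Define the relation $R:A\lp\Two$ by
\[
u\mathrel Rv\iff u\le c\ \text{ or }\ v=1 .
\]
Suppose $R=[j,k]$. Then $ju=0$ if and only if $u\le c$. From $jc=0$ we get $ja\le jb$, hence $ja=j(a\wedge b)=0$, which contradicts $a\not\le c$. So $R$ is not represented by a cospan, and no dual equivalence extends to two-valued relations. Theorem~\ref{thm:main}, on the other hand, applies to every finitely generated quasivariety of bounded lattices.
\end{example}

The second example shows that condition 3 of Theorem~\ref{thm:equivalence} has to be checked on both sides.

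\begin{example}[A rotated diamond]
Let $g$ permute the three atoms of $M=M_3$ cyclically. Apply Proposition~\ref{prop:quantale} to $V=\{0,\id,g,g^2,\top\}$, where $\top$ fixes $0$ and sends all other elements to $1$. As $M_3$ is simple, $\D=\{M\}$. The operations preserve $\rho_g$ and $\rho_{g^{-1}}$, so $g$ is an automorphism. We have $\rho_{g^n}=[g^n,\id]$ and $\rho_\top=\rho_g\cap\rho_{g^2}$, while $\rho_0$ is the empty intersection. Thus (T1) holds, and every $\A$-relation is represented by a cospan.

Now let $j=(g,g^2)$ and $k=(\id,\id)$, both from $M$ to $M^2$. Then $[j,k]=\rho_\top\subseteq[\id,\id]$. By simplicity and cardinality, any $h:M^2\to M$ is a projection followed by an automorphism. If $hk\le\id$, this automorphism is the identity. But then $hj$ is $g$ or $g^2$, and $\id\le hj$ fails. So (S) fails, and $\A$ has no two-valued dual.
\end{example}

\section{Conclusion}

A dual equivalence between concrete categories extends to two-valued relations exactly when it preserves exact squares (Theorem~\ref{thm:equivalence}). For dualising lattices this condition is restrictive (Theorems~\ref{thm:test} and~\ref{thm:rigid}). It is no longer needed once the relations between the dualising lattices serve as truth values (Theorem~\ref{thm:main}).

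Some questions remain. Lemma~\ref{lem:key} uses both meets and joins, and we do not know what should replace it for dualising objects without lattice operations. Corollary~\ref{cor:metric} treats bounded metrics only. Finally, Theorem~\ref{thm:test} holds without the assumption on subalgebras made in Theorem~\ref{thm:rigid}, and we have no structural description of all the quasivarieties that pass its test.

\end{document}
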